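\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title[Five-monomial systems with many positive solutions]{Constructing five-monomial systems with many positive solutions using one-variable calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two real polynomial equations in two variables, involving five monomials altogether, can have seven positive solutions. El Hilany proved this using tropical geometry. We give a short proof, based on a system of degree seven whose positive solutions are counted by factoring one quadratic polynomial. No numerical computation is needed. With a cubic in place of the quadratic, the same argument gives eight positive solutions, a number first reached by M.~Wang and J.~Wang.
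\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Consider a system of $n$ real polynomial equations in $n$ variables in which $n+k+1$ distinct monomials appear. A solution is \emph{positive} if it lies in $(\R_{>0})^n$, and \emph{non-degenerate} if the Jacobian matrix is invertible there. Khovanskii~\cite{Kh91} bounded the number of non-degenerate positive solutions in terms of $n$ and $k$ alone. This paper deals with systems \emph{of type $n=k=2$}, that is, with two equations, two variables and five monomials.

For such systems, F.~Bihan and F.~Sottile~\cite{BS07} obtained the upper bound $15$. Pairs of trinomials with five positive solutions were found by B.~Haas~\cite{H02} and, in lower degree, in~\cite{DRRS07}. B.~El Hilany~\cite[Theorem~1.2]{EH17} then constructed a system of type $n=k=2$ with seven positive solutions. He places the example of~\cite{DRRS07} at a non-transversal intersection of two tropical curves, lifts its five solutions to a field of Puiseux series, and finds two more using results from his thesis. In a recent preprint, M.~Wang and J.~Wang~\cite[Theorem~1.4]{WW26} show that the maximal number is eight. Their example is a symmetric system with one equation of the form $(y-y^{16})(x^5-\rho(y))=0$, where $\rho$ is a rational function. To count the solutions with $y\neq1$, they substitute $x=\rho(y)^{1/5}$ in the other equation and apply Descartes' rule of signs to an auxiliary polynomial.

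Our aim is to give a simpler proof of El Hilany's theorem, in the following precise form.

\begin{theorem}\label{Th:Seven}
There is a non-empty open interval $I\subset\R_{>0}$ such that, for every $c\in I$, the system of type $n=k=2$
\begin{equation}\label{eq:seven}
\begin{aligned}
x^3y^4-x^3y^2-y^6+1&=0,\\
31x^3y^4+31x^3y^2-32y^6-32-c\,xy^3&=0
\end{aligned}
\end{equation}
has exactly seven positive solutions, all non-degenerate.
\end{theorem}

The first equation defines the union of a line and a curve, and the set of solutions is invariant under $y\mapsto 1/y$. One solution lies on the line, and three symmetric pairs lie on the curve. The idea of using a symmetric system with an equation that splits into the line $y=1$ and a graph is taken from~\cite[Section~5.1]{WW26}. Symmetric systems already appear in~\cite{H02,DRRS07}. Our contribution is the choice of the system, for which the count on the curve is governed by a quadratic polynomial with rational roots. We choose $c$ last, just above a local minimum, so that no root has to be located and no value has to be estimated.

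At the cost of larger exponents, the same argument recovers the lower bound of~\cite{WW26}.

\begin{theorem}\label{Th:Eight}
There is a non-empty open interval $J\subset\R_{>0}$ such that, for every $c\in J$, the system of type $n=k=2$
\begin{equation}\label{eq:eight}
\begin{aligned}
x^{60}y^5-x^{60}y-y^6+1&=0,\\
4x^{60}y^5+4x^{60}y-y^6-1-c\,x^{181}y^3&=0
\end{aligned}
\end{equation}
has exactly eight positive solutions, all non-degenerate.
\end{theorem}

Section~\ref{Sec:Red} fixes notation and records a criterion for non-degeneracy. Theorem~\ref{Th:Seven} is proved in Section~\ref{Sec:Seven}, and Theorem~\ref{Th:Eight} in Section~\ref{Sec:Eight}. The two proofs are independent of each other and use no result from the works cited above.

\section{Systems with a reducible equation}\label{Sec:Red}

Dividing an equation by a monomial changes neither the positive solutions nor their non-degeneracy. After such divisions, both systems take the form
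\begin{equation}\label{eq:form}
f:=(y-y^{-1})\bigl(a(y)x^m-b(y)\bigr)=0,\qquad G(x,y)=c,
\end{equation}
where $m\geq1$, the functions $a,b,G$ are Laurent polynomials, and $a,b$ are positive on $\R_{>0}$. The zero set of $f$ in $(\R_{>0})^2$ is the union of two \emph{branches}
\[
L=\{y=1\}\qquad\text{and}\qquad\Gamma=\{x^m=b(y)/a(y)\}.
\]
We parametrize $L$ by $x>0$ and $\Gamma$ by $y>0$. The branches meet at a single point, denoted by $p$.

\begin{lemma}\label{L:Nondeg}
If $q\neq p$ is a simple zero of the restriction of $G-c$ to one of the branches, then $q$ is a non-degenerate solution of~\eqref{eq:form}.
\end{lemma}

\begin{proof}
Exactly one of the two factors of $f$ vanishes at $q$, and that factor has a non-zero differential. Hence $df(q)\neq0$, and its kernel is the tangent line to the branch at $q$. By hypothesis $dG(q)$ does not vanish on this line, so $df(q)$ and $dG(q)$ are linearly independent.
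\end{proof}

\section{First construction: seven positive solutions}\label{Sec:Seven}

\subsection{Proof of Theorem~\ref{Th:Seven}}
Dividing the equations of~\eqref{eq:seven} by $y^3$ and $xy^3$ respectively gives~\eqref{eq:form} with
\[
f=(y-y^{-1})(x^3-y^2-1-y^{-2}),\qquad
G=\frac{31x^3(y+y^{-1})-32(y^3+y^{-3})}{x}.
\]

\subsubsection*{Solutions on $\Gamma$}
Put $u=y^2+1+y^{-2}\geq3$. The value $u=3$ corresponds to $p$. Each value $u>3$ corresponds to exactly two points of $\Gamma$, and $du/dy\neq0$ at both. On $\Gamma$ we have
\[
x^3=u,\qquad y+y^{-1}=\sqrt{u+1},\qquad y^3+y^{-3}=(u-2)\sqrt{u+1}.
\]
Since $31u-32(u-2)=64-u$, the restriction of $G$ to $\Gamma$ is
\[
h(u)=\frac{(64-u)\sqrt{u+1}}{u^{1/3}},
\]
whose derivative is
\begin{equation}\label{eq:der}
h'(u)=\frac{(64-u)(u-2)-6u(u+1)}{6u^{4/3}\sqrt{u+1}}
=-\frac{(u-4)(7u-32)}{6u^{4/3}\sqrt{u+1}}.
\end{equation}
Thus $h$ strictly decreases on $[3,4]$, strictly increases on $[4,32/7]$, and then strictly decreases to $-\infty$. The interval
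\[
I=\bigl\{c\ :\ h(4)<c<\min\{h(3),h(32/7)\}\bigr\}
\]
is therefore non-empty, and it lies in $\R_{>0}$ because $h(4)>0$. Let $c\in I$. The equation $h(u)=c$ has exactly three roots $u\geq 3$, one in the interior of each interval of monotonicity, and they are simple by~\eqref{eq:der}. So $G-c$ has exactly six zeros on $\Gamma$, all simple.

\subsubsection*{Solutions on $L$}
The function $G(x,1)=62x^2-64/x$ has a positive derivative on $\R_{>0}$ and runs from $-\infty$ to $+\infty$. So $G-c$ has exactly one zero on $L$, which is simple.

Finally, $p$ is not a solution, since $G(p)=h(3)>c$. The seven solutions are therefore distinct, and they are non-degenerate by Lemma~\ref{L:Nondeg}.\qed

\subsection{Choosing the coefficients}
The two comments below are not needed for the proof.

If $31$ and $32$ are replaced by $r-1$ and $r$, the quadratic in~\eqref{eq:der} becomes $7u^2-(2r-4)u+4r$. We need it to have two distinct roots greater than $3$. The choice $r=32$ makes $4$ one of its roots.

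An explicit element of $I$ is $c=84.52$. Indeed, $c^2=7143.6304$, and the rational function $h(x^3)^2=(64-x^3)^2(x^3+1)/x^2$ takes the values
\[
7146.59\ldots,\qquad 7143.33\ldots,\qquad 7143.67\ldots
\]
at $x=3/2$, $8/5$ and $5/3$ respectively. As $h$ is positive at the corresponding points, its variations give
\[
h(3)>h(27/8)>c,\qquad h(4)<h(512/125)<c,\qquad h(32/7)>h(125/27)>c.
\]

\section{Second construction: eight positive solutions}\label{Sec:Eight}

We now prove Theorem~\ref{Th:Eight}. Dividing the equations of~\eqref{eq:eight} by $y^3$ and $x^{181}y^3$ respectively gives~\eqref{eq:form} with
\[
f=(y-y^{-1})\bigl((y+y^{-1})x^{60}-y^2-1-y^{-2}\bigr),\qquad
G=\frac{4x^{60}(y^2+y^{-2})-(y^3+y^{-3})}{x^{181}}.
\]

\subsubsection*{Solutions on $\Gamma$}
This time put $u=(y+y^{-1})^2\geq4$. The value $u=4$ corresponds to $p$, and each $u>4$ corresponds to exactly two points of $\Gamma$, at which $du/dy\neq0$. On $\Gamma$ we have
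\[
x^{60}=(u-1)/\sqrt u,\qquad y^2+y^{-2}=u-2,\qquad y^3+y^{-3}=(u-3)\sqrt u,
\]
so the restriction of $G$ to $\Gamma$ is
\[
h(u)=(3u^2-9u+8)\,u^{121/120}\,(u-1)^{-181/60}.
\]
This function is positive for $u\geq4$, and $h(u)\sim3u^{-1/120}\to0$ as $u\to+\infty$. Moreover,
\[
\frac{h'(u)}{h(u)}=\frac{6u-9}{3u^2-9u+8}-\frac{241u+121}{120u(u-1)}
=\frac{-P(u)}{120u(u-1)(3u^2-9u+8)},
\]
where $P(u)=3u^3-6u^2-241u+968$. Since $P(4)=100$ and $P(5)=-12$, the cubic $P$ has three simple roots $u_0<4<u_1<5<u_2$. Thus $h$ strictly decreases on $[4,u_1]$, strictly increases on $[u_1,u_2]$, and then strictly decreases to $0$. Let $c$ belong to the non-empty interval
\[
J=\bigl\{c\ :\ h(u_1)<c<\min\{h(4),h(u_2)\}\bigr\}\subset\R_{>0}.
\]
Then $h(u)=c$ has exactly three roots $u\geq4$, all simple and different from $4$. So $G-c$ has exactly six zeros on $\Gamma$, all simple.

\subsubsection*{Solutions on $L$}
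The function $G(x,1)=8x^{-121}-2x^{-181}$ has derivative $(362-968x^{60})x^{-182}$. It increases from $-\infty$ to a maximum at its only critical point, and then decreases to $0$. This maximum is at least $G(p)=h(4)$, and $h(4)>c>0$. So $G-c$ has exactly two zeros on $L$, both simple.

Again $p$ is not a solution. The eight solutions are therefore distinct, and they are non-degenerate by Lemma~\ref{L:Nondeg}.\qed

\end{document}
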